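# Typical clusters in the configuration model: a proof from one lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Sidoravicius proved that the empirical law of the stub-rooted clusters of the configuration model converges to that of a Galton–Watson tree with two ancestors. We give a short, self-contained proof under the original hypotheses. The only fact used about a uniform pairing of $S$ stubs is that it contains $j$ given disjoint pairs with probability at least $S^{-j}$. A single inequality then gives the limit, the concentration and an explicit error bound.

## 1. The theorem

For each $n$, take $n$ vertices with prescribed positive degrees whose sum $S_n$ is even. A vertex of degree $i$ carries $i$ cyclically ordered stubs. Write $\deg s$ for the degree of the vertex carrying the stub $s$. Let $\pi$ be a uniform pairing of the stubs, and let $\pi(s)$ be the partner of $s$. The pairs are the edges of a multigraph, whose components are called *clusters*. Loops and double edges count as cycles.

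Let $\mu_n(i)$ be the proportion of vertices of degree $i$. Assume that
$$
\mu_n(i)\to\mu(i)\quad(i\ge1),\qquad S_n/n\to m:=\sum_i i\mu(i)<\infty. \tag{H}
$$
Then $q(i):=i\mu(i)/m$ is a probability distribution.

A plane tree rooted at a stub is coded by its degrees in breadth-first order. The root stub is followed first, and the stubs of every other vertex are taken in cyclic order after the stub pointing to its parent. The codes form the set $\mathbf D$ of words $\mathbf d=(d_1,\dots,d_k)$ of positive integers for which
$$
2+\sum_{i\le j}(d_i-2)\quad\text{vanishes for the first time at } j=k. \tag{1}
$$
Let $T_s$ be the code of the cluster rooted at $s$ if that cluster is a tree, and let $T_s=\varnothing$ otherwise. Put
$$
\rho_n(\,\cdot\,)=\frac{\#\{s:T_s=\cdot\,\}}{S_n},\qquad G(\mathbf d)=\prod_{i=1}^k q(d_i).
$$
The measure $G$ is the two-ancestor Galton–Watson law $\mathbb{GW}_2^\nu$ of [3], with offspring law $\nu(i)=q(i+1)$.

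**Theorem** (Bertoin–Sidoravicius [3, Theorem 1]). *Assume* (H).

1. *For every $\mathbf d\in\mathbf D$, $\rho_n(\mathbf d)\to G(\mathbf d)$ in $L^2$.*
2. *If also $\sum_i i(i-2)\mu(i)\le0$ and $\mu\ne\delta_2$, then $\rho_n(\varnothing)\to0$ in $L^1$.*

## 2. Earlier proofs and what is new

The proofs I know first find the limit of the mean and then prove concentration.

- **Enumeration.** The original proof [3] counts pairings, plane trees on a given vertex set, and vertex sets with given degrees. It then evaluates two moments asymptotically, treating roots in the same cluster and in different clusters separately.
- **Exploration and switching.** Bollobás and Riordan [4, §2] prove the vertex-rooted analogue. They couple an exploration step by step with a branching process. Switchings and the Hoeffding–Azuma inequality then give exponential concentration.
- **Exploration and two moments.** This is the simplest earlier route I know. It is indicated in [4, §2] and carried out by van der Hofstad [7, Theorem 4.1]. A recent version for bounded degrees appears in [6]. One shows that an exploration approximates a branching process. One then shows that a second exploration avoids the first and is asymptotically unaffected by it.

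Central limit theorems for tree counts are due to Barbour and Röllin [1] and Janson [8].

**What is new is the proof.** A lower bound on the probability of each collision-free outcome, applied to one nonnegative function, bounds the mean-square error directly. This removes:

- the separate computation of the mean;
- the coupling and the step-by-step estimates of conditional probabilities;
- all estimates, in the random graph, for meeting a cycle or for two explorations meeting each other.

The only error term is the birthday bound for independent uniform samples. The resulting estimate, (3) below, holds for every degree sequence.

Breadth-first search, comparison with sampling with replacement, and writing a square by means of two independent roots are standard devices. The principle that a lower bound on good outcomes suffices, with bad outcomes counted only in the independent model, comes from cryptography. It underlies Patarin's "coefficients H" technique [9] and Bernstein's argument in [2]; see also [5]. I have not seen it used for this theorem. No result from these references is needed below.

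## 3. The proof

In Steps 1 and 2 the degree sequence is fixed and arbitrary. Let $\Omega$ be the set of stubs, let $S=|\Omega|$, and let $\Delta$ be the largest degree.

### Step 1. A search that ignores repetitions

Fix $k\ge1$, and let $U=(U_1,\dots,U_k)$ be uniform on $\Omega^k$ and independent of $\pi$. Start with an empty queue and define $X=(X_1,\dots,X_k)$ as follows. At step $i$:

- If the queue is empty, set $X_i=U_i$ and put $X_i$ in the queue. Otherwise remove the first stub $y$ from the queue and set $X_i=\pi(y)$.
- In either case, append the other stubs of the vertex of $X_i$, in cyclic order after $X_i$.

The search never checks whether a vertex has been seen before. For $\mathbf d\in\mathbf D$ of length $k$,
$$
T_{X_1}=\mathbf d\iff(\deg X_1,\dots,\deg X_k)=\mathbf d. \tag{2}
$$

Indeed, until the queue empties, its length after step $j$ is $2+\sum_{i\le j}(\deg X_i-2)$. By (1), the right side of (2) therefore says that the word read when the queue first empties is $\mathbf d$. If the cluster of $X_1$ is a tree, that word is its code. If it is not a tree, the queue never empties: after entering a vertex by one stub the search leaves by each of the others, so it would reach a cycle and go round it forever.

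### Step 2. The inequality

**Proposition.** *For every $A\subseteq\Omega^k$,*
$$
\mathbb E\Big[\big(\mathbb P(X\in A\mid\pi)-\mathbb P(U\in A)\big)^2\Big]\le\frac{4k^2\Delta}{S}. \tag{3}
$$

*Proof.* Run the search again from an empty queue, with the same $\pi$ and an independent copy $U'$ of $U$. Call the result $X'$. Given $\pi$, the lists $X$ and $X'$ are independent and identically distributed.

Call $z\in\Omega^{2k}$ *good* if its entries lie on $2k$ different vertices. By a union bound, the proportion $\delta$ of lists in $\Omega^{2k}$ that are not good satisfies
$$
\delta\le\binom{2k}{2}\frac{\Delta}{S}\le\frac{2k^2\Delta}{S}.
$$

Fix a good $z$. The contents of the queue are determined by the outputs so far. Hence the event $(X,X')=z$ says exactly that $\pi$ contains some number $j$ of specified pairs $\{y,z_i\}$, and that $2k-j$ specified entries of $(U,U')$ take specified values. The pairs are disjoint: since $z$ is good, no stub is queued twice over the two runs, and these $z_i$ are never queued. Therefore
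$$
\mathbb P\big((X,X')=z\big)=\frac{S^{-(2k-j)}}{(S-1)(S-3)\cdots(S-2j+1)}\ \ge\ S^{-2k}. \tag{4}
$$

Let $a=\mathbb P(U\in A)$, and for $x,x'\in\Omega^k$ put
$$
f(x,x')=1-\big(\mathbf 1_A(x)-a\big)\big(\mathbf 1_A(x')-a\big).
$$
Then $0\le f\le2$, and the average of $f$ over $\Omega^{2k}$ is $1$. By conditional independence and (4),
$$
1-\mathbb E\Big[\big(\mathbb P(X\in A\mid\pi)-a\big)^2\Big]
=\mathbb E f(X,X')
\ \ge\ S^{-2k}\sum_{z\text{ good}}f(z)\ \ge\ 1-2\delta. \qquad\square
$$

### Step 3. Passing to the limit

*Proof of part 1.* A uniform stub has degree $i$ with probability $q_n(i)=i\mu_n(i)n/S_n$, which tends to $q(i)$ by (H). Let $A$ be the set of lists with degrees $\mathbf d$. Since $X_1=U_1$ is uniform and independent of $\pi$, (2) gives $\mathbb P(X\in A\mid\pi)=\rho_n(\mathbf d)$. So (3) reads
$$
\mathbb E\Big[\Big(\rho_n(\mathbf d)-\prod_{i=1}^kq_n(d_i)\Big)^2\Big]\le\frac{4k^2\Delta_n}{S_n}.
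$$
The product tends to $G(\mathbf d)$. Also $\Delta_n/S_n\to0$, because for every $K$,
$$
\frac{\Delta_n}{S_n}\le\frac K{S_n}+\sum_{i>K}q_n(i)\ \longrightarrow\ 1-\sum_{i\le K}q(i),
$$
and the last expression tends to $0$ as $K\to\infty$. $\square$

*Proof of part 2.* As in [3], this follows from part 1 and the classical extinction criterion, which gives $\sum_{\mathbf d}G(\mathbf d)=1$. We include its proof.

By (H) the $\mu_n$ have bounded means, so $\mu$ has total mass $1$. The hypotheses thus say that $q$ has mean at most $2$ and that $q\neq\delta_2$. Let $D_1,D_2,\dots$ be independent with law $q$. The walk $2+\sum_{i\le j}(D_i-2)$, stopped at its first zero $\tau$, is a nonnegative integer-valued supermartingale. It is therefore almost surely eventually constant. Since $D_i\ne2$ infinitely often, $\tau<\infty$ almost surely. By (1), $\sum_{\mathbf d}G(\mathbf d)=\mathbb P(\tau<\infty)=1$.

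For every finite $F\subset\mathbf D$, part 1 gives
$$
\mathbb E\rho_n(\varnothing)\le1-\sum_{\mathbf d\in F}\mathbb E\rho_n(\mathbf d)\ \longrightarrow\ 1-\sum_{\mathbf d\in F}G(\mathbf d).
$$
Let $F$ increase to $\mathbf D$. $\square$

This completes the proof of the theorem.

## 4. A by-product: local convergence

The exploration proofs in [4, 7] also describe neighbourhoods inside large clusters. The Proposition does so too, with no truncation of the degrees.

Let $\mathcal T$ be the finite or infinite plane tree whose degrees in breadth-first order are independent with law $q$. Write $B_r$ for the rooted subgraph induced by the vertices within distance $r$ of the root.

**Corollary.** *Assume* (H). *Fix $r\ge1$ and a finite rooted graph $H$. The proportion $R_n$ of stubs whose vertex has $r$-ball isomorphic to $H$ tends in $L^2$ to $\mathbb P(B_r(\mathcal T)\cong H)$.*

*Proof.* Read the degrees of a list in $\Omega^k$ as a breadth-first code, stopping if the tree is completed. Let $C$ consist of the lists that lie on $k$ different vertices and whose code covers all vertices of depth at most $r+1$. Let $A\subseteq C$ consist of those whose encoded $r$-ball is isomorphic to $H$.

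If $X\in C$, the $r$-ball around the vertex of $X_1$ is the encoded one. Hence
$$
\mathbb P(X\in A\mid\pi)\le R_n\le\mathbb P(X\in A\mid\pi)+\mathbb P(X\notin C\mid\pi).
$$
We have $q_n\to q$ and $\Delta_n/S_n\to0$. In particular, the entries of $U$ lie on different vertices with probability tending to $1$. By (3), the two terms on the right converge in $L^2$ to
$$
\mathbb P\big(B_r(\mathcal T)\cong H,\ |B_{r+1}(\mathcal T)|\le k\big)
\quad\text{and}\quad
\mathbb P\big(|B_{r+1}(\mathcal T)|>k\big),
$$
respectively. Let $k\to\infty$. $\square$

If the root of $H$ has degree $i\ge1$, the proportion of *vertices* with $r$-ball $H$ is $S_nR_n/(ni)$. In the limit this replaces the root factor $q(i)$ by $mq(i)/i=\mu(i)$, which is the usual vertex-rooted form of local convergence.
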